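# Short proofs that fractal classes of matroids exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayhew, Newman and Whittle proved that the sparse paving matroids with at most $k\ge3$ circuit-hyperplanes form a strongly fractal class. They also proved that the minors of spikes with at most $k\ge5$ circuit-hyperplanes form a class that is weakly but not strongly fractal. We give short elementary proofs of both theorems. The proofs work for $k\ge2$ and $k\ge3$ respectively, and these ranges are best possible.

## 1. Introduction

For a minor-closed class of matroids, let $m_n$ be the number of its $n$-element members and $x_n$ the number of its $n$-element excluded minors, both up to isomorphism. The class is *strongly fractal* if $x_n/(m_n+x_n)\to1$. It is *weakly fractal* if this holds along an infinite subsequence.

A matroid is *sparse paving* if every non-spanning circuit is a hyperplane. Let $\mathcal P_k$ be the minor-closed class of sparse paving matroids with at most $k$ circuit-hyperplanes. Let $\mathcal S_k$ be the class of minors of tipless spikes with at most $k$ circuit-hyperplanes. Throughout, $k$ is fixed and implied constants may depend on it. Matroid terminology follows [4].

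### Previous results

Mayhew, Newman and Whittle [3, Theorems 1.3 and 1.5] proved the following.

* **For $k\ge3$, the class $\mathcal P_k$ is strongly fractal.** They show that $m_n=O(n^{2^k-1})$ and $x_n=\Omega(n^{2^{k+1}-k-4})$. Their excluded minors come from the solutions of a weighted Diophantine equation. They count these through the poles of a generating function, as in Schur's theorem.
* **For $k\ge5$, the class $\mathcal S_k$ is weakly but not strongly fractal.** They show that $m_{2t}=O(t^{2^{k-1}+2})$, that $x_{2t}=\Omega(t^{2^k-k-3})$, and that only finitely many excluded minors have odd size. The last statement takes up most of their paper. Its proof is a case analysis over six categories of spike minors. It also invokes Tutte's excluded minors for graphic matroids and the Robertson–Seymour theorem, though they note that the latter could be avoided with extra work.

Bastida, Brettell, Campbell, Drummond, Hogan, Semple and Toft [1] later found all excluded minors for $\bigcup_k\mathcal S_k$, again by case analysis. I know of no proofs of the two fractal theorems other than those in [3].

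### What is new

For $k\ge1$ put
$$q=\binom{2k-1}{k}.$$
Every nonempty subset of $[k]=\{1,\dots,k\}$ is the intersection of $[k]$ with some $k$-subset of $[2k-1]$. Hence
$$q\ge2^k-1.\tag{1}$$

**Theorem A.** *For $k\ge2$, the class $\mathcal P_k$ has $m_n=O(n^{2^k-2})$ and $x_n=\Omega(n^q)$. Hence it is strongly fractal.*

**Theorem B.** *For every $k\ge0$, every excluded minor for $\mathcal S_k$ with at least $28$ elements is a tipless spike, and so has even size.*

**Theorem C.** *For $k\ge3$, the class $\mathcal S_k$ has $m_n=O(n^{2^{k-1}+1})$ and $x_{2t}=\Omega(t^{q-1})$. It is weakly fractal but not strongly fractal.*

These contain both theorems of [3] and improve all four estimates. There are two simplifications.

1. One construction supplies the excluded minors for both classes. Its circuit-hyperplanes automatically have equal size, and its choices are counted by a binomial coefficient. Section 2 is a complete proof of Theorem A, with no generating functions.
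2. One rank formula describes every spike minor and replaces the six categories. A large excluded minor inherits the formula from a deletion and a contraction. This replaces the case analysis and all the structure theorems.

Counting by Venn diagrams comes from [3]. So does the idea of choosing circuit-hyperplanes so that every deletion or contraction destroys enough of them. Complementary pairs appear in the spike count of [3], and duplicating a tip is used in both [1] and [3]. We use no result from either paper. Apart from basic matroid theory, we need only the standard constructions of sparse paving matroids and spikes, both stated below.

## 2. Proof of Theorem A

Given subsets $C_1,\dots,C_j$ of a finite set $E$, the *type* of $e\in E$ is $\{i:e\in C_i\}$. The *profile* $v$ of the list records the number $v(I)$ of elements of each type $I\subseteq[j]$. Two lists have the same profile exactly when a bijection of ground sets takes one to the other.

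We use the standard construction of sparse paving matroids [2, 5]. Let $0<r<|E|$, and let $\mathcal C$ be a family of $r$-subsets of $E$ with $|C-C'|\ge2$ for distinct $C,C'\in\mathcal C$. Then the $r$-subsets outside $\mathcal C$ are the bases of a sparse paving matroid $M$ whose circuit-hyperplanes are the members of $\mathcal C$. If $e$ is neither a loop nor a coloop, then $M\backslash e$ and $M/e$ are sparse paving. Their families of circuit-hyperplanes are
$$\mathcal C\backslash e=\{C\in\mathcal C:e\notin C\},\qquad \mathcal C/e=\{C-e:e\in C\in\mathcal C\}.\tag{2}$$

### Few members

A sparse paving matroid is determined by its rank and its circuit-hyperplanes $C_1,\dots,C_j$. For $j\le1$ this gives $O(n)$ isomorphism classes.

For $2\le j\le k$, the profile determines the isomorphism class. Two of its $2^j$ entries are redundant: we recover $v(\{1\})$ from $|C_1|=|C_2|$, and then $v(\emptyset)$ from $|E|=n$. Thus $m_n=O(n^{2^k-2})$.

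### The construction

Put $h=2k-1$, so that $h$ is odd and $h>k$. Choose an integer $y\ge0$, and an integer $z_I\ge2$ for each of the $q$ subsets $I\subseteq[h]$ of size $k$. Put $t=\sum_I z_I$. Define $E$ and $C_1,\dots,C_h$ by listing the elements with their types:

* for each $k$-subset $I$, take $z_I$ pairs, each with one element of type $I$ and one of type $[h]-I$;
* for each of the $h$ cyclic intervals $\{i+1,\dots,i+k\}$ modulo $h$, take $y$ further elements of that type.

Then $|E|=2t+hy$, and the following hold.

**(a)** Each $C_i$ contains exactly one element of each pair, and $|C_i|=t+ky$.

**(b)** $|C_i-C_j|\ge2$ for $i\ne j$, because some $k$-subset $I$ contains $i$ but not $j$, and $z_I\ge2$.

**(c)** Each element lies in at most $k$ of the sets $C_i$, and avoids at most $k$ of them.

**(d)** For given $y$ and $t\ge2q$, there are $\binom{t-q-1}{q-1}$ choices of $(z_I)$. At most $h!$ choices of $(y,(z_I))$ give any one isomorphism class of unordered families $\{C_1,\dots,C_h\}$.

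The first statement of (d) is the usual count of compositions of $t$ into $q$ parts of size at least $2$. For the second, an unordered family has $h!$ orderings. The profile of an ordering determines $z_I=v([h]-I)$, and then $|E|$ determines $y$.

### Many excluded minors

By (a) and (b), the $C_i$ are the circuit-hyperplanes of a sparse paving matroid $M$. Since $h>k$, we have $M\notin\mathcal P_k$. By (c), every element lies in a circuit and avoids a hyperplane, so $M$ has no coloops or loops. By (c) and (2), every single-element deletion and contraction of $M$ lies in $\mathcal P_k$. So $M$ is an excluded minor.

For large $n$, there are $\Omega(n)$ integers $y\equiv n\pmod2$ with $0\le y\le n/(2h)$. For each of them, $t=(n-hy)/2$ is an integer with $t\ge n/4$. By (d),
$$x_n=\Omega(n\cdot n^{q-1})=\Omega(n^q).$$
Now (1) gives $m_n/x_n=O(1/n)$. This proves Theorem A. ∎

## 3. One rank formula for all spike minors

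A *pattern* $\pi$ on a finite set $E$ consists of:

* a partition of $E$ into pairs, called *legs*, and single elements, each labelled either a *tip* or a *cotip*;
* two bits $\alpha,\beta\in\{0,1\}$.

For $X\subseteq E$, let $\ell(X)$ be the number of legs that $X$ meets plus the number of cotips in $X$. Define $u(X),d(X)\in\{0,1\}$ by
$$u(X)=1\iff\alpha=1\text{, or }X\text{ contains a leg or a tip},$$
$$d(X)=1\iff\beta=1\text{, or }E-X\text{ contains a leg or a cotip}.$$
Call $X$ a *transversal* if $u(X)=d(X)=0$. Transversals exist only when $\alpha=\beta=0$. They are then the sets consisting of all the cotips and one element of each leg.

A *presentation* of a matroid $M$ on $E$ is a pattern $\pi$ together with a family $\mathcal H$ of transversals such that, for some constant $c$,
$$r_M(X)=\ell(X)+u(X)d(X)-\mathbf 1_{\mathcal H}(X)+c\qquad\text{for all }X\subseteq E.\tag{3}$$
Here $\mathbf 1_{\mathcal H}$ is the indicator function of $\mathcal H$. Since $r_M(\emptyset)=0$, a presentation determines $c$, and hence $M$.

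**Spikes.** Double every edge of a cycle of length $t\ge3$, and call the parallel pairs legs. Choose a family $\mathcal H$ of Hamiltonian cycles, no two of which differ in exactly one leg. The associated (tipless) *spike* is the lift matroid of this biased graph [6]. That is, the rank of $X$ is its graphic rank, increased by one if $X$ contains a cycle not in $\mathcal H$. The graphic rank is $\min\{\ell(X),t-1\}$. So the rank function of the spike is exactly (3), with no tips or cotips and with $\alpha=\beta=c=0$.

As in [3, Definition 3.2], $\mathcal S_k$ consists of the minors of spikes with $|\mathcal H|\le k$. For $t\ge5$, the family $\mathcal H$ is exactly the family of circuit-hyperplanes. The proof of Lemma 1 shows that spikes with $t\ge5$ already generate $\mathcal S_k$, so this agrees with the description in Section 1.

**Minors.** For $e\in E$, define two patterns on $E-e$. In each, remove $e$ and make only the change shown.

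| | $e$ is in a leg $\{e,e'\}$ | $e$ is a tip | $e$ is a cotip |
|---|---|---|---|
| $\pi\backslash e$ | $e'$ becomes a cotip | no change | set $\beta=1$ |
| $\pi/e$ | $e'$ becomes a tip | set $\alpha=1$ | no change |

For $X\subseteq E-e$, the values of $\ell,u,d$ at $X$ in $\pi\backslash e$ equal their values at $X$ in $\pi$. Their values at $X$ in $\pi/e$ equal their values at $X\cup e$ in $\pi$, except that $\ell$ is smaller by one when $e$ is not a tip.

Therefore, if $(\pi,\mathcal H)$ presents $M$, then $(\pi\backslash e,\mathcal H\backslash e)$ presents $M\backslash e$ and $(\pi/e,\mathcal H/e)$ presents $M/e$, in the notation of (2).

**Duals.** Exchange tips with cotips and $\alpha$ with $\beta$, and replace each member of $\mathcal H$ by its complement. The new functions satisfy $u^*(X)=d(E-X)$ and $d^*(X)=u(E-X)$, and $\ell^*(X)$ differs from $|X|+\ell(E-X)$ by a constant. Since $r_{M^*}(X)=|X|+r_M(E-X)-r_M(E)$, this gives a presentation of $M^*$.

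**Lemma 1.** *A matroid is in $\mathcal S_k$ if and only if it has a presentation with $|\mathcal H|\le k$. In particular, $\mathcal S_k$ is closed under duality.*

*Proof.* The minor rules give the forward implication. Conversely, let $(\pi,\mathcal H)$ present $M$, with $|\mathcal H|\le k$. No two members $H,H'$ of $\mathcal H$ differ in exactly one leg. Otherwise (3) would give
$$r(H\cup H')+r(H\cap H')=r(H)+r(H')+1,$$
contrary to submodularity.

Enlarge the ground set by disjoint sets $A$ and $B$ of new elements, as follows.

* Complete each tip to a leg with a new element of $A$. Complete each cotip to a leg with a new element of $B$.
* If $\alpha=1$, add a leg contained in $A$. If $\beta=1$, add a leg contained in $B$. In either case $\mathcal H$ is empty.
* Add five more legs, each with one element in $A$ and one in $B$.

Each set $H\cup A$ with $H\in\mathcal H$ contains exactly one element of every leg, and no two of these sets differ in exactly one leg. So they define a spike $Z\in\mathcal S_k$. By the minor rules, $(\pi,\mathcal H)$ presents $Z/A\backslash B$. Hence $M=Z/A\backslash B$. ∎

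Call a presentation *large* if it has at least five legs.

**Lemma 2.** *A matroid has at most one large presentation.*

*Proof.* In a large presentation, a set $X$ with $|X|\le4$ misses a leg. So $d(X)=1$ and $X\notin\mathcal H$. Taking $X=\emptyset$ gives $c=-\alpha$, and thus
$$r(X)=\ell(X)+u(X)-\alpha\qquad(|X|\le4).\tag{4}$$
Note that $|X|-\ell(X)$ is the number of legs and tips contained in $X$. So (4) gives all circuits of size at most four.

* If $\alpha=1$, they are the legs and the single tips.
* If $\alpha=0$, they are the sets consisting of two legs, of a leg and a tip, or of two tips.

Hence $\alpha=0$ exactly when there is a 4-element circuit. If $\alpha=1$, the legs are the 2-element circuits and the tips are the loops. If $\alpha=0$, the legs are the 2-element intersections of 4-element circuits, and the tips are the remaining elements that lie in 3-element circuits.

So the matroid determines $\alpha$, the legs, the tips, and therefore the cotips. It determines $\beta$ through $r(E)=\ell(E)+\beta-\alpha$, and then $\mathcal H$ through (3). ∎

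We need two more consequences of (3). They hold for every presentation, large or not.

**(T1)** *The tips are all loops or are all parallel.* Indeed, (3) gives the same rank to all nonempty sets of tips.

**(T2)** *A set of rank $j$ contains at most $2j+2$ non-tips.* Indeed, $c\ge-\alpha$, and $\mathcal H$ is empty if $\alpha=1$. So a set $X$ of non-tips has $r(X)\ge\ell(X)-1\ge|X|/2-1$.

## 4. Proof of Theorem B

Let $M$ be an excluded minor for $\mathcal S_k$ with at least $28$ elements. By Lemma 1, we can fix a presentation with $|\mathcal H|\le k$ for each single-element deletion and contraction of $M$.

**Step 1: each of these presentations has at least six legs.**

Suppose that $M\backslash e$ has six tips, and let $g$ be one of them. By (T1), these six elements are all loops or all parallel in $M$. By (T2), one of the other five, say $p$, is a tip of $M\backslash g$. We have $r_M(X\cup g)=r_M(X\cup p)$ for every $X$. So adding $g$ as a tip to the presentation of $M\backslash g$ gives a presentation of $M$ with the same $\mathcal H$. This contradicts Lemma 1. Hence $M\backslash e$ has at most five tips.

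By (T1), the tips of $M/e$ form a set of rank at most two in $M\backslash e$. This set contains at most five tips of $M\backslash e$ and, by (T2), at most six non-tips. So $M/e$ has at most eleven tips.

Applying this to the excluded minor $M^*$ shows that $M/e$ has at most five cotips and $M\backslash e$ has at most eleven. In each presentation, at least $27-16=11$ elements therefore lie in legs. This completes Step 1.

Write $\pi(N)$ for the pattern of the unique large presentation of $N$. Let $\circ$ and $\bullet$ each denote deletion or contraction. Removing an element destroys at most one leg, so Step 1 and Lemma 2 give
$$\pi(M\circ e)\bullet g=\pi(M\bullet g)\circ e\qquad(e\ne g).\tag{5}$$
In particular, a pair that avoids $e$ and $g$ is a leg of $\pi(M\circ e)$ if and only if it is a leg of $\pi(M\bullet g)$.

**Step 2: $M$ has a large presentation.**

Choose two legs $\{a,a'\}$ and $\{b,b'\}$ of some $\pi(M\backslash e)$. By the last observation, $\{a,a'\}$ is a leg of $\pi(M\backslash b)$, and $\{b,b'\}$ is a leg of both $\pi(M\backslash a)$ and $\pi(M/a)$. By (5),
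$$\pi(M\circ a)\backslash b=\pi(M\backslash b)\circ a.\tag{6}$$
On the left, $b'$ is a cotip. On the right, the operation affects only the leg $\{a,a'\}$. So $b'$ is a cotip of $\pi(M\backslash b)$.

Let $\sigma$ be obtained from $\pi(M\backslash b)$ by replacing the cotip $b'$ with the leg $\{b,b'\}$. Making this replacement on both sides of (6) gives
$$\pi(M\backslash a)=\sigma\backslash a,\qquad\pi(M/a)=\sigma/a.$$

Let $\mathcal H_0$ and $\mathcal H_1$ be the families in the presentations of $M\backslash a$ and $M/a$, and put
$$\mathcal H=\mathcal H_0\cup\{H\cup a:H\in\mathcal H_1\}.$$
By the identities following the table, $\mathcal H$ consists of transversals of $\sigma$. By the same identities, $r_M$ satisfies (3) for $(\sigma,\mathcal H)$ with one constant $c_0$ on the sets avoiding $a$, and with another constant $c_1$ on the sets containing $a$.

The element $a$ lies in a leg of $\pi(M\backslash b)$, so $r_M(\{a\})=1$ by (4). Evaluating (3) at $\emptyset$ and at $\{a\}$ gives $0=\alpha+c_0$ and $1=1+\alpha+c_1$. Hence $c_0=c_1$, and $(\sigma,\mathcal H)$ presents $M$.

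**Step 3: $M$ is a spike.**

Since $M\notin\mathcal S_k$, Lemma 1 gives $|\mathcal H|>k$. So transversals exist, and $\alpha=\beta=0$.

Deleting a tip or contracting a cotip would preserve both $|\mathcal H|$ and the number of legs. The resulting minor would have a large presentation with $|\mathcal H|>k$, as well as its fixed large presentation with $|\mathcal H|\le k$. This contradicts Lemma 2. So $\sigma$ has only legs, and $M$ is a spike. ∎

## 5. Proof of Theorem C

**Few members.** Take a presentation with $\mathcal H=\{H_1,\dots,H_j\}$ and $j\le k$, and consider types with respect to this list. Tips have type $\emptyset$ and cotips have type $[j]$. The two elements of a leg have complementary types. Call this unordered pair of types the *kind* of the leg. There are at most $2^{k-1}$ kinds.

Given $n$, the presentation is determined up to isomorphism by $j$, $\alpha$, $\beta$, the number of tips, and the number of legs of each kind. By Lemma 1, $m_n=O(n^{2^{k-1}+1})$.

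**Many excluded minors.** Use the construction of Section 2 with $y=0$, and take its $t\ge2q\ge6$ pairs as legs. By (a) and (b), the family $\mathcal H=\{C_1,\dots,C_h\}$ defines a spike $Z$. By (c), the minor rules and Lemma 1, every proper minor of $Z$ is in $\mathcal S_k$.

By (4), both $Z$ and $Z^*$ are simple. So, by (T1), any presentation of $Z$ has at most one tip and at most one cotip, and is therefore large. By Lemma 2, it has $|\mathcal H|=h>k$. Thus $Z\notin\mathcal S_k$, and $Z$ is an excluded minor. Since $Z$ determines $\mathcal H$, statement (d) gives $x_{2t}=\Omega(t^{q-1})$.

For $k\ge3$, inequality (1) gives $q-1\ge2^k-2>2^{k-1}+1$. Hence $m_{2t}/x_{2t}\to0$, and $\mathcal S_k$ is weakly fractal. By Theorem B, $x_n=0$ for all odd $n>28$, so $\mathcal S_k$ is not strongly fractal. ∎

## 6. The ranges of $k$ are best possible

This section is not needed for Theorems A–C.

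**Proposition 3.** *None of $\mathcal P_0,\mathcal P_1,\mathcal S_0,\mathcal S_1,\mathcal S_2$ is weakly fractal.*

*Proof.* The class $\mathcal P_0$ consists of the uniform matroids, and its only excluded minor is $U_{0,1}\oplus U_{1,1}$.

A matroid that is not sparse paving has a circuit $C$ properly contained in a hyperplane $F$. Choose $e\in C$, $f\in F-C$ and $g\notin F$. Contract $C-e$ and restrict to $\{e,f,g\}$. In this minor, $\{e\}$ is a non-spanning circuit that is not a hyperplane. So an excluded minor for $\mathcal P_1$ with $n>3$ elements is sparse paving.

Such an excluded minor has at least two circuit-hyperplanes, and hence no loops or coloops. By (2), each element lies in at most one circuit-hyperplane and avoids at most one. So there are exactly two, and they are complementary. Thus $x_n\le1\le m_n$.

Now take an excluded minor for $\mathcal S_k$ with at least $28$ elements. By Section 4, it is a spike with $|\mathcal H|>k$ in which each element lies in at most $k$ members of $\mathcal H$ and avoids at most $k$.

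* For $k=0$ this is impossible.
* For $k=1$ it forces $\mathcal H$ to consist of two complementary sets, so $x_n\le1\le m_n$.
* For $k=2$ it forces $|\mathcal H|\in\{3,4\}$. In each case only three kinds of leg are possible, so $x_n=O(n^2)$.

Finally, $\mathcal S_2$ has $m_n=\Omega(n^3)$. To see this, take $\alpha=\beta=0$ and two transversals that agree on $i$ legs and differ on the other $j\ge5$ legs, with $p$ tips and $n-2i-2j-p$ cotips. The construction in Lemma 1 gives a member of $\mathcal S_2$ with this presentation. By Lemma 2, different triples $(i,j,p)$ give non-isomorphic matroids. ∎
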